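\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\hit}{\mathsf{H}}
\newcommand{\MIX}{\mathsf{MIX}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tight and Doubly Logarithmic Bounds for\\ Threshold Load Balancing in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In threshold load balancing, $m$ users move between the $n$ nodes of a graph $G$, always to a uniformly random neighbor, until no user sees a load above its threshold. Hoefer and Sauerwald bounded the expected number of rounds by $\Oh{\hit(G)\ln m}$ when resources decide who leaves, and by $\Oh{n^5\,\hit(G)\ln m}$ when users decide. Here $\hit(G)$ is the maximum hitting time. We replace the first bound by one that is tight on every graph: up to a constant factor if all thresholds are $m^{\Omega(1)}$, and up to a factor $\Oh{\ln\ln m}$ in general. In the second bound we replace the factor $n^5$ by an additive term independent of $m$. Finally, we give a user-controlled protocol that reaches the optimal maximum load $\lceil m/n\rceil$ on every connected graph in $\Oh{n\ln\ln m+n^4\ln n}$ expected rounds, without knowledge of the topology. On the cycle, no local protocol can improve the term $n\ln\ln m$.
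\end{abstract}

\section{Introduction}

In many distributed systems a user can observe the load of its own resource but not the load of any other. Threshold protocols are designed for this situation. A user compares its load to a threshold, and a user that leaves goes to a random resource without inspecting it first. Ackermann et al.~\cite{AFHS} analyzed such protocols when every resource is accessible. Hoefer and Sauerwald~\cite{HS} extended them to $n$ resources that form a graph $G$, along whose edges the $m$ users have to move.

The main theorem of~\cite{HS} concerns the protocol in which resources evict their excess users. It gives an expected convergence time of $\Oh{\hit(G)\ln m}$. If the thresholds exceed the average load by a factor $1+\varepsilon$, a second bound is $\Oh{\frac{d}{\varepsilon\delta}\MIX(G)\ln m+\hit(G)\ln n}$. Here $d$ and $\delta$ are the average and minimum degree, and $\MIX(G)\ge 4\log n/(1-\lambda_2)$ is a mixing time, with $\lambda_2$ the second eigenvalue of the random walk. Two problems are posed in~\cite{HS}. The first is to find matching upper and lower bounds for every graph. The second is to find a protocol whose convergence time on arbitrary networks is doubly logarithmic in $m$. We address both.

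\paragraph{Contribution.}
Section~\ref{sec:model} introduces the model and the notion of a \emph{trap}, a set of resources whose thresholds sum to less than $m$. In Section~\ref{sec:resource} we show that traps govern the resource-controlled protocol of~\cite{HS}. Let $\Gamma$ be the time that the users who do not fit into the worst trap need to leave it as independent random walks. For every graph and all thresholds covered by~\cite{HS}, the worst-case expected convergence time lies between $\Gamma/3$ and $\Oh{\Gamma\ln\ln m}$. It is $\Theta(\Gamma)$ if all thresholds are $m^{\Omega(1)}$, which includes all uniform and all above average thresholds when $m\ge n^{1+\Omega(1)}$. We also improve the second bound above to $\Oh{\frac{d}{\varepsilon\delta}\cdot\frac{\ln m}{1-\lambda_2}}$ for $\varepsilon\le1$. For constant $\varepsilon<1$ this is tight on every regular graph.

Section~\ref{sec:user} treats user-controlled migration with user-independent thresholds. For this case, \cite{HS} proves approximate convergence, and exact convergence after a slowdown by $n^5$. We show that for above average thresholds no slowdown is needed: the same protocol balances exactly in $\Oh{\hit(G)(\ln m+n)}$ rounds. A modified migration probability gives $\Oh{\hit(G)(\ln m+n\ln n)}$ for all feasible thresholds.

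In Section~\ref{sec:fast} we remove the factor $\ln m$. For all thresholds that are at least $\lceil m/n\rceil$, a user-controlled protocol balances every connected graph in
\[
 \Oh{n\ln\ln m+n^4\ln n}
\]
expected rounds. Users still observe only their own resource and move to uniformly random neighbors. In return for the speed-up, they must know $n$, $m$ and the round number, remember $2n$ past loads, and sometimes move while satisfied. The acceleration takes effect only when $\ln m=\Omega(n\ln n)$. For large $m$ we prove a lower bound of $\Omega(n\ln\ln m)$ on the cycle, even if neighbors can exchange arbitrary messages.

\paragraph{Related Work.}
Berenbrink et al.~\cite{BFMMW} extended threshold balancing to weighted tasks. For unit tasks on regular graphs they obtain $\Oh{t_{\rm mix}\ln m}$ for constant $\varepsilon$, where $t_{\rm mix}$ is the mixing time, and $\Oh{\hit(G)\ln m}$ for tight thresholds. Their user-controlled results are for the complete graph. We replace $t_{\rm mix}$ by $1/(1-\lambda_2)$, which on bounded-degree expanders improves $\Oh{\ln n\ln m}$ to $\Theta(\ln m)$. Rivera et al.~\cite{RSSS} study the case of $m=n$ users with unit thresholds and a common origin. They bound the convergence time by a sum, over $\log_2 n$ scales, of mixing times and hitting times of sets.

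On infinite graphs the resource-controlled process is known as parking~\cite{DGJLS,PRS,DLS,BP}. Its construction from fixed trajectories and the monotonicity behind Lemma~\ref{lem:compare} are standard there. Confinement of a walk to a finite set is used in~\cite{DLS} to bound parking times. The stacks in Section~\ref{sec:user} go back to Diaconis and Fulton~\cite{DF}.

Doubly logarithmic convergence is known for the complete graph~\cite{EM,BFGGHM}, where one round reduces the imbalance to about its square root. For general networks, the bounds for selfish protocols that we know of are logarithmic in $m$, although these protocols inspect neighboring loads~\cite{BHS,AB}. To obtain the square-root reduction on any graph, we use an idea from numerical analysis. Divisible load can be balanced in finitely many steps if the spectrum is known~\cite{DFM}, and a node can compute the limit of a linear iteration from its own exact observations~\cite{SH,YSSBG}. Our observations are noisy, so we bound the extrapolation coefficients, in the spirit of~\cite{SAB}.

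\section{Model}\label{sec:model}

\paragraph{Definition and Potential.}
We use the model of~\cite{HS}. The $n\ge2$ resources are the nodes of a connected simple graph $G=(V,E)$, and there are $m\ge n$ users. User $i$ has an integer threshold $T_v^i\ge0$ for each resource $v$. The load $x_v$ is the number of users on $v$. A state is \emph{balanced} if $x_v\le T_v^i$ for every $v$ and every user $i$ on $v$. We write $x^t$ for the load profile after $t$ rounds and $\tau$ for the first time at which the state is balanced.

Put $T_v=\min_iT_v^i$, $T(A)=\sum_{v\in A}T_v$ and $\overline T=\lceil m/n\rceil$. Thresholds are \emph{user-independent} if $T_v^i=T_v$ for all $i,v$, \emph{uniform} if they are all equal, and \emph{above average} if $T_v>\overline T$ for all $v$. We assume throughout that the \emph{slack}
\[
 \sigma=T(V)-m
\]
is non-negative. This covers both classes in~\cite{HS}, namely feasible user-independent thresholds and above average thresholds.

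Let $k_v$ be the largest $k\ge0$ such that at least $k$ users on $v$ have $T_v^i\ge k$. The \emph{potential} is $\Phi=\sum_v\Phi_v$ with $\Phi_v=x_v-k_v$. It vanishes exactly in balanced states. For user-independent thresholds, $\Phi_v=(x_v-T_v)_+$, where $a_+=\max\{a,0\}$.

\paragraph{Random Walks.}
Let $d(v)$ be the degree of $v$ and $\bP$ the transition matrix of the simple random walk. Its stationary distribution is $\pi_v=d(v)/(2|E|)$, its second largest eigenvalue is $\lambda_2$, and its maximum expected hitting time is $\hit(G)$.

A non-empty set $A\subseteq V$ is a \emph{trap} if its \emph{overflow} $r(A)=m-T(A)$ is positive. The set $V$ is not a trap. We assume that a trap exists, since otherwise every state is balanced. Let $q_A(u,t)$ be the probability that a walk from $u$ is in $A$ at all times $0,\dots,t$, and let $q_A(t)=\max_uq_A(u,t)$. Let $\rho(A)$ be the spectral radius of the restriction $\bP_A$ of $\bP$ to $A$. We define
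\[
 \rho=\max_{A\text{ trap}}\rho(A),\qquad
 \Gamma=\max_{A\text{ trap}}\ \min\{t\ge0: r(A)\,q_A(t)\le 1/2\}.
\]
The following standard estimates are proved in the Appendix.

\begin{lem}\label{lem:walk}
Let $A$ be a trap.
\begin{itemize}
\item[(a)] $q_A(s+t)\le q_A(s)q_A(t)$ and $q_A(t)\le n\rho(A)^t$.
\item[(b)] Some $u\in A$ satisfies $q_A(u,t)\ge\rho(A)^t$ for all $t$.
\item[(c)] $1-\rho(A)\ge\max\{1/\hit(G),\ (1-\lambda_2)\,\pi(V\setminus A)\}$.
\end{itemize}
\end{lem}

Let $R(u,v)$ be the effective resistance and $R_{\max}$ its maximum. We use three classical facts, see~\cite[Chapter~2]{LP}.
\begin{itemize}
\item[(R1)] The commute time between $u$ and $v$ is $2|E|R(u,v)$. Hence $|E|R_{\max}\le\hit(G)\le n^3$.
\item[(R2)] From any starting node, the expected number of visits to $v$ before hitting $w$ is at most $d(v)R(v,w)$.
\item[(R3)] If a unit current flows from $u$ to $v$ and $v$ has voltage $0$, then $w$ has voltage $\frac12(R(u,v)+R(v,w)-R(u,w))$.
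\end{itemize}

\section{Resource-Controlled Migration}\label{sec:resource}

We analyze the resource-controlled protocol of~\cite{HS} without changes. In each round, resource $v$ keeps the $k_v$ users with the largest thresholds. Each of the other $\Phi_v$ users moves to an independent uniformly random neighbor.

As in~\cite{HS}, we describe the process by $\Phi_v$ \emph{tokens} on each resource $v$. We say that $v$ has $h_v=(T_v-k_v)_+$ \emph{holes}. The number $k_v$ never decreases, and $k_v\ge\min\{x_v,T_v\}$. Thus, if $a$ tokens arrive on $v$, then $k_v$ grows by at least $\min\{a,h_v\}$ and at most $a$. One token is stopped for each unit of growth, and $(h_v-a)_+$ holes remain. For user-independent thresholds, exactly $\min\{a,h_v\}$ tokens are stopped.

We number the tokens and give each an independent infinite random walk, which it follows until it is stopped. Among tokens that arrive together, those with smaller numbers are stopped first. These conventions do not affect the distribution of the process.

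\begin{thm}\label{thm:spectral}
From every starting state, $\Pro{\tau>t}\le mn\rho^t$ and
\[
 \Ex{\tau}\le1+\frac{1+\ln(mn)}{\ln(1/\rho)}=\Oh{\frac{\ln m}{1-\rho}}.
\]
We always have $\frac1{1-\rho}\le\hit(G)$. If $T_v\ge(1+\varepsilon)m/n$ for all $v$, then $\frac1{1-\rho}\le\frac{1+\varepsilon}{\varepsilon}\cdot\frac d\delta\cdot\frac1{1-\lambda_2}$.
\end{thm}

The proof uses two lemmas. The first reduces the problem to user-independent thresholds.

\begin{lem}\label{lem:compare}
For every starting state, $\tau$ is stochastically dominated by the convergence time for the user-independent thresholds $T_v$, from some state with at most $m$ users.
\end{lem}

\begin{proof}
Start the second process with loads $\min\{k_v,T_v\}+\Phi_v\le x_v$. Since $\Phi_v>0$ implies $k_v\ge T_v$, both processes start with the same tokens and holes. Use the same walks in both. We claim that every live token of the first process is alive in the second, and that no resource has more holes in the second process than in the first.

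Suppose this holds before a round. Each resource then receives a superset of tokens in the second process, so the claim on holes is preserved. A token survives its arrival on $v$ in the first process only if at least $h_v$ tokens with smaller numbers arrive with it. These tokens also arrive in the second process, where they fill all holes of $v$. Hence the token survives there too.
\end{proof}

For upper bounds we may now assume user-independent thresholds and at most $m$ users. Let $F^t=\{v:x_v^t\ge T_v\}$ be the set of full resources. It grows with $t$, and $\Phi(x^t)\le r(F^t)$. So $F^t$ is a trap whenever $\tau>t$, and every live token has spent its whole life in it. The set $F^t$ depends on the walks, but the next lemma shows that no union bound over its possible values is needed.

\begin{lem}\label{lem:delete}
For every non-empty family $\mathcal A$ of traps,
\[
 \Pro{\tau>t\text{ and }F^t\in\mathcal A}\le\Phi(x^0)\cdot\max_{A\in\mathcal A}q_A(t).
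\]
\end{lem}

\begin{proof}
Fix a token $i$. Run a second process with the same walks in which $i$ is deleted at time $0$, and let $F^t_{-i}$ be its set of full resources. This set is independent of the walk of $i$.

Suppose that $i$ is alive at time $t$ in the original process. At each of its arrivals, there were enough tokens with smaller numbers to fill all holes. By induction over the rounds, both processes therefore stop the same tokens at the same places up to time $t$. Hence $F^t=F^t_{-i}$, and the walk of $i$ lies in this set at times $0,\dots,t$. Conditioning on the other walks gives
\[
 \Pro{i\text{ is alive at time }t,\ F^t\in\mathcal A}
 \le\Pro{F^t_{-i}\in\mathcal A,\ \text{walk $i$ stays in $F^t_{-i}$ up to time $t$}}
 \le\max_{A\in\mathcal A}q_A(t).
\]
Summing over the $\Phi(x^0)$ tokens proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Apply Lemma~\ref{lem:delete} to the family of all traps. With Lemma~\ref{lem:walk}(a) this gives the tail bound. The bound on the expectation follows from $\Ex{\tau}\le1+\int_0^\infty\min\{1,mn\rho^t\}\,dt$. If $T_v\ge(1+\varepsilon)m/n$, then every trap $A$ has $|A|<n/(1+\varepsilon)$, and so $\pi(V\setminus A)\ge\frac{\varepsilon}{1+\varepsilon}\cdot\frac\delta d$. Both bounds on $\rho$ now follow from Lemma~\ref{lem:walk}(c).
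\end{proof}

Taking the overflow of each trap into account yields matching bounds. Let $\tau^*$ be the maximum of $\Ex{\tau}$ over all starting states, and let $T_*=\max\{2,\min_vT_v\}$. Since a trap exists, $T_*\le m$.

\begin{thm}\label{thm:tight}
For every graph and all thresholds with $\sigma\ge0$,
\[
 \frac\Gamma3\ \le\ \tau^*\ \le\ 3\Gamma\left(3+\log_2\frac{\ln m}{\ln T_*}\right).
\]
Moreover, $\tau^*\ge\ln(1+r(A))/\ln(1/\rho(A))$ for every trap $A$.
\end{thm}

\begin{proof}
For the lower bounds, fix a trap $A$ and $u\in A$, and let $r=r(A)$. For user-independent thresholds, place $T_v$ users on each $v\in A$ and the remaining $r$ users on $u$. No token is stopped inside $A$, so
\begin{equation}\label{eq:lower}
 \Pro{\tau>t}\ge1-(1-q_A(u,t))^{r}.
\end{equation}
For thresholds that depend on the user, the worst case $\tau^*$ is understood to range also over all thresholds with the given minima $T_v$. It thus includes the choice $T_v^i=T_v$, to which \eqref{eq:lower} applies. All our tightness claims for user-dependent thresholds are meant in this sense.

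For $t=\Gamma-1$ we can choose $A$ and $u$ with $r\,q_A(u,t)>1/2$. Then $\Pro{\tau\ge\Gamma}\ge1-e^{-1/2}>1/3$. If we instead take $u$ from Lemma~\ref{lem:walk}(b), then \eqref{eq:lower} gives
\[
 \Ex{\tau}\ge\int_0^\infty\left(1-(1-\rho(A)^t)^r\right)dt
 =\frac{1+\frac12+\dots+\frac1r}{\ln(1/\rho(A))}\ge\frac{\ln(1+r)}{\ln(1/\rho(A))}.
\]

For the upper bound, use Lemma~\ref{lem:compare} and divide time into blocks of $2\Gamma$ rounds. Consider a block that starts in an unbalanced state whose full set has overflow $r$, so that $\Phi\le r$. Call the block \emph{successful} if it ends in a balanced state or with overflow less than $\sqrt r$. Every trap $A$ with $r(A)\ge\sqrt r$ satisfies
\[
 q_A(2\Gamma)\le q_A(\Gamma)^2\le(2r(A))^{-2}\le1/(4r).
\]
By Lemma~\ref{lem:delete}, the block is successful with probability at least $3/4$, whatever the past.

The overflow of $F^t$ never increases. After $J=\lceil\log_2(\ln m/\ln T_*)\rceil$ successful blocks, the state is balanced or the overflow is at most $T_*$. If $T_*=2$, two more successful blocks lead to a balanced state. If $T_*=\min_vT_v$, any further growth of $F^t$ makes the overflow non-positive, so one more suffices. Hence $\Ex{\tau}\le2\Gamma\cdot\frac43(J+2)$.
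\end{proof}

For example, if $m\ge n^2$ and all thresholds are at least $m/n$, then $\Gamma/3\le\tau^*\le12\Gamma$. On regular graphs the answer takes a simple form.

\begin{cor}\label{cor:regular}
Fix $\varepsilon\in(0,1)$. On every regular graph with $n\ge4$ and uniform threshold $(1+\varepsilon)m/n$, we have $\tau^*=\Theta(\ln m/(1-\lambda_2))$, with constants depending only on $\varepsilon$.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:spectral}. Every non-empty $A$ with $|A|\le n/2$ is a trap with $r(A)\ge(1-\varepsilon)m/2$. Take an eigenvector $f$ for $\lambda_2$, with its sign chosen so that $A=\{v:f_v>0\}$ has at most $n/2$ elements. On $A$ we have $\bP_Af\ge\bP f=\lambda_2f$, so $\rho(A)\ge\lambda_2$. For a uniformly random set $A$ of size $\lfloor n/2\rfloor$, the quantity $\frac1{|A|}\sum_{u,v\in A}P_{u,v}\le\rho(A)$ has mean $\frac{|A|-1}{n-1}\ge\frac14$. Thus some $A$ with $|A|\le n/2$ has $\rho(A)\ge\max\{\lambda_2,1/4\}$. For this set, $\ln(1/\rho(A))\le(1-\rho(A))/\rho(A)\le4(1-\lambda_2)$. Now apply Theorem~\ref{thm:tight}.
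\end{proof}

The lower bound in \cite[Theorem~3.7]{HS} is stated as $\Omega(\MIX(G)\ln m)$. Its proof gives $\Omega((n^2/k)\ln m)$ for two cliques joined by $k$ edges. There $n^2/k$ is the order of $1/(1-\lambda_2)$, without the factor $\log n$ in $\MIX(G)$, so the bound actually proved is consistent with Theorem~\ref{thm:spectral}.

\section{User-Controlled Migration}\label{sec:user}

In this section thresholds are user-independent. In each round, every user on $v$ leaves independently with probability $g(\Phi_v)/x_v$ and goes to a uniformly random neighbor. We set $g(0)=0$ and consider two rules:
\[
 \text{\emph{linear rule:}}\quad g(k)=\alpha k,
 \qquad\qquad
 \text{\emph{damped rule:}}\quad g(k)=\frac ke\cdot n^{-1/k}.
\]
The linear rule is the protocol of~\cite{HS}.\footnote{The description in~\cite{HS} has denominator $T_v$. We follow the analysis there, which uses $x_v$.} More than $\Phi_v$ users may now leave $v$. This creates new tokens and holes, so $\Phi$ can increase.

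\begin{thm}\label{thm:user}
Let the process start with profile $x$.
\begin{itemize}
\item[(a)] For the linear rule with $0<\alpha\le\min\{\frac1e,\frac{\sigma+1}{2n}\}$, we have $\Ex{\tau}=\Oh{\hit(G)\left(\frac{\ln m}\alpha+n\right)}$.
\item[(b)] For the damped rule, we have $\Ex{\tau}=\Oh{\hit(G)\left(\ln(1+\Phi(x))+n\ln n\right)}$.
\end{itemize}
\end{thm}

Above average thresholds have $\sigma\ge n$, so for them part (a) covers the value $\alpha=1/(2e)$ used in~\cite{HS}. To control the new tokens we use a quadratic form in place of $\Phi$. For $b\in\mathbb Z^V$ with $\sum_vb_v=1$, define
\[
 Q(b)=-\frac12\sum_{u,w\in V}b_ub_wR(u,w).
\]
The second claim of the next lemma says that $R$ is hypermetric in the sense of~\cite{DL}. We write $\be_v$ for the unit vector of $v$.

\begin{lem}\label{lem:drift}
Let $b\in\mathbb Z^V$ have sum $1$, and let $W$ be a uniformly random neighbor of $v$. Then
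\[
 \Ex{Q(b-\be_v+\be_W)}-Q(b)=\frac{2(1-b_v)}{d(v)}.
\]
Moreover, $Q(b)\ge0$.
\end{lem}

\begin{proof}
Expanding $Q$ and using $\sum_ub_u=1$ gives
\[
 Q(b-\be_v+\be_w)-Q(b)=\sum_ub_u\bigl(R(u,v)+R(v,w)-R(u,w)\bigr).
\]
The term for $u=v$ vanishes. For $u\ne v$, the bracket is twice the voltage in (R3). The voltages of the neighbors of $v$ sum to the current entering $v$, which is $1$. Averaging over $w$ therefore gives $\frac2{d(v)}\sum_{u\ne v}b_u$, as claimed.

For the second claim, repeat the following while the vector has a negative entry. Take one unit from a positive entry and move it along a random walk until it reaches a negative entry. Each step leaves a node whose current entry is at least $1$, so $Q$ is a bounded supermartingale. Almost surely the procedure ends in a unit vector, where $Q=0$. Hence $Q(b)\ge0$.
\end{proof}

The form $Q$ can be quadratic in the initial imbalance. The next lemma nevertheless gives a linear bound on the number of moves, by applying $Q$ only to moves that go beyond those of an ideal run.

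\begin{lem}\label{lem:moves}
Let $\kappa$ be an integer with $1\le\kappa\le\sigma+1$, and suppose that
\begin{equation}\label{eq:safe}
 \frac{g(k)^k}{(k+1)!}\le\frac\kappa{4n}\qquad\text{for all }k\ge1.
\end{equation}
Then, from any profile $x$, the expected total number of moves is at most $4\hit(G)(\kappa+2\Phi(x))$.
\end{lem}

\begin{proof}
Give each resource $v$ an infinite stack of independent uniformly random neighbors. The $j$-th move out of $v$ goes to the $j$-th entry. For $N\in\mathbb N^V$, let $x[N]$ be the vector obtained from $x$ by executing the first $N_v$ entries of each stack. It may have negative entries.

First perform an \emph{ideal run}. Take the $\Phi(x)$ tokens one at a time, and move each until it fills a hole. A hole is always available because $\sigma\ge0$. If this run reads $N^*_v$ entries at $v$, then $x[N^*]$ is balanced, and (R2) gives
\begin{equation}\label{eq:ideal}
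 \Ex{N_v^*}\le\Phi(x)\,d(v)R_{\max}.
\end{equation}
Now run the protocol from $x$, reading the same stacks from the top. Let $N_v^t$ be the number of moves out of $v$ in the first $t$ rounds, and put
\[
 y^t=x[\max\{N^*,N^t\}],
\]
with the maximum taken coordinatewise. Call a move \emph{fresh} if its entry was not read in the ideal run. Only fresh moves change $y$. Given the ideal run and the past of the protocol, the destination of a fresh move is uniform.

Since $y^0$ is balanced and $\kappa-1\le\sigma$, we can choose an integer vector $T'$, depending only on the ideal run, with $y_v^0\le T'_v\le T_v$ and $\sum_vT'_v=m+\kappa-1$. Let $\nu_v=\frac12(\frac1n+\pi_v)$, and let $S\in\mathbb N^V$ count $\kappa$ independent samples from $\nu$. Define
\[
 \Psi(y)=\mathbf E_S\left[Q(y-T'+S)\right].
\]
The argument of $Q$ has sum $1$, so $\Psi\ge0$. The vector $y^0-T'+S$ is a difference of two non-negative vectors with sums $\kappa$ and $\kappa-1$. Only their cross terms contribute positively to $Q$, so $\Psi(y^0)\le\kappa^2R_{\max}$.

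Consider a round in which $v$ starts with potential $k\ge1$ and $Z$ users leave it. Reveal the numbers of departures at all resources, and then execute the moves one at a time. Suppose the $j$-th move out of $v$ is fresh. Just before it, $y$ includes the same moves out of $v$ as the protocol has made, and at least as many moves into $v$. Thus $y_v\ge T_v+k-j+1$. By Lemma~\ref{lem:drift}, this move changes $\Psi$ in expectation by
\begin{equation}\label{eq:fresh}
 \frac2{d(v)}\left(1-y_v+T'_v-\kappa\nu_v\right)\le\frac2{d(v)}\left((j-k)_+-\kappa\nu_v\right).
\end{equation}
We bound the terms $(j-k)_+$ by summing over all moves, fresh or not. Since $(j-k)_+\le\binom{j-1}k$ and $Z$ is binomial with mean $g(k)$,
\[
 \Ex{\sum_{j=1}^Z(j-k)_+}\le\Ex{\binom Z{k+1}}\le\frac{g(k)^{k+1}}{(k+1)!}\le\frac{\kappa\nu_v}2\,\Ex{Z}.
\]
The last step uses \eqref{eq:safe} and $\nu_v\ge1/(2n)$. In the first $t$ rounds there are at least $N_v^t-N_v^*$ fresh moves out of $v$. Summing \eqref{eq:fresh} therefore gives
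\[
 0\le\Ex{\Psi(y^t)}\le\kappa^2R_{\max}+\sum_v\frac{\kappa\nu_v}{d(v)}\left(\Ex{N_v^t}-2\,\Ex{N_v^t-N_v^*}\right).
\]
With \eqref{eq:ideal} we obtain $\sum_v\frac{\nu_v}{d(v)}\Ex{N_v^t}\le(\kappa+2\Phi(x))R_{\max}$. Finally, use $\nu_v/d(v)\ge1/(4|E|)$ and (R1), and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:user}]
We first check \eqref{eq:safe}. For the linear rule take $\kappa=\lceil2\alpha n\rceil\le\sigma+1$. The left side of \eqref{eq:safe} is $\alpha/2$ for $k=1$, and the ratio of consecutive terms is $\alpha(1+\frac1k)^k\frac{k+1}{k+2}\le e\alpha\le1$. For the damped rule take $\kappa=1$. Since $k!\ge e(k/e)^k$, the left side is at most $1/(e(k+1)n)\le1/(4n)$.

Let $\tau_j$ be the first time with $\Phi<2^j$. Then $\tau_0=\tau$, and $\tau_J=0$ for $J=\lceil\log_2(1+\Phi(x))\rceil$. Suppose that the expected number $\sum_vg(\Phi_v)$ of moves in a round is at least $\gamma_j$ whenever $\Phi\ge2^j$. Applying Lemma~\ref{lem:moves} at time $\tau_{j+1}$ gives
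\[
 \gamma_j\cdot\Ex{\tau_j-\tau_{j+1}}\le4\hit(G)\left(\kappa+2^{j+2}\right).
\]
For the linear rule we can take $\gamma_j=\alpha2^j$. Summing over $j<J$ gives $\Ex{\tau}\le4\hit(G)(2\kappa+4J)/\alpha$, which proves (a).

For the damped rule, $g(k)\ge k/(en)$ and $g(k)\ge(k-\ln n)/e$. So we can take $\gamma_j=2^j/(2e)$ if $2^j\ge2n\ln n$, and $\gamma_j=2^j/(en)$ for the remaining $\Oh{\ln n}$ values of $j$. This proves (b).
\end{proof}

\section{Accelerated Migration}\label{sec:fast}

We now allow satisfied users to move during an initial period. Users know $n$, $m$ and the round number. They observe only the degree and the load of their current resource, and every move goes to a uniformly random neighbor.

\begin{thm}\label{thm:fast}
There is a user-controlled protocol that, on every connected graph and from every starting state, reaches a state with maximum load $\overline T$ after an expected number of
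\[
 \Oh{n\ln\ln m+n^4\ln n}
\]
rounds and makes no further moves. This state is balanced for all thresholds with $T_v^i\ge\overline T$.
\end{thm}

Some condition on the thresholds is necessary. On a triangle with thresholds $m,0,0$, each user that starts on the second resource needs an independent geometric number of moves to reach the first. If all users start there, every protocol needs $\Omega(\ln m)$ rounds.

Let $\bL$ be the Laplacian of $G$. Its eigenvalues are at most $n$, as $G$ is a subgraph of the complete graph. A unit vector $f\perp\one$ has two entries that differ by at least $n^{-1/2}$, so Cauchy--Schwarz along a path gives $f^{\top}\bL f\ge n^{-2}$. Hence
\[
 \bM=\bI-\bL/n
\]
is a symmetric stochastic matrix whose eigenvalues $\mu_2,\dots,\mu_n$ on $\one^\perp$ lie in $[0,1-n^{-3}]$.

Write $z=x-\frac mn\one$. If $d(v)f_v/n$ users leave each resource $v$, the expected change of $z$ is $-(\bI-\bM)f$. Adding a constant to $f$ does not affect this change, so $f$ can always be made non-negative. The choice $f=z$ performs the diffusion step $z\mapsto\bM z$. The choice $f=\sum_{t\ge0}\bM^tz$ balances in one round, up to sampling noise. We let users watch $2n-1$ rounds of diffusion and then estimate their own coordinate of this infinite sum.

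Put $K=(2n^3)^n\ge256$. For $a=(a_0,\dots,a_{n-1})$ and a sequence $w$, let
\[
 (a*w)_t=\sum_{j<n}a_jw_{t+j},\qquad \Sigma_a(w)=\sum_{j<n}a_j\sum_{s<j}w_s.
\]
Given $w_0,\dots,w_{2n-2}$, choose $a$ to minimize $\max_{0\le t<n}|(a*w)_t|$ subject to $\sum_ja_j=1$ and $\|a\|_1\le K$. This is a linear program, and we break ties by a fixed rule. Define $\Ext(w)=\Sigma_a(w)$. The function $\Ext$ depends on $n$ but not on $G$.

\begin{lem}\label{lem:extrapolate}
Let $z\perp\one$, $v\in V$ and $u_t=(\bM^tz)_v$. If $|w_t-u_t|\le\eta$ for $0\le t\le2n-2$, then
\[
 \Bigl|\Ext(w)-\sum_{t\ge0}u_t\Bigr|\le3nK^2\eta.
\]
\end{lem}

\begin{proof}
Let $p$ be the coefficient vector of the polynomial $\prod_{i=2}^n(X-\mu_i)/(1-\mu_i)$. Then $\sum_jp_j=1$, $\|p\|_1\le(2n^3)^{n-1}\le K$ and $p*u=0$. So $p$ is feasible and has objective value at most $K\eta$. The minimizer $a$ therefore satisfies $|(a*u)_t|\le2K\eta$ for $t<n$.

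For every summable sequence $y$ and every coefficient vector $c$ with sum $1$,
\begin{equation}\label{eq:sum}
 \sum_{t\ge0}y_t=\Sigma_c(y)+\sum_{t\ge0}(c*y)_t.
\end{equation}
Apply this with $y=a*u$ and $c=p$. Since $p*(a*u)=a*(p*u)=0$, we get $|\sum_t(a*u)_t|=|\Sigma_p(a*u)|\le2nK^2\eta$. Applying \eqref{eq:sum} with $y=u$ and $c=a$ now gives $|\sum_tu_t-\Sigma_a(u)|\le2nK^2\eta$. Finally, $|\Sigma_a(u)-\Sigma_a(w)|\le nK\eta$.
\end{proof}

A \emph{phase with parameter $D$} consists of rounds $t=0,\dots,2n-1$. Within a phase, $x^t$ and $z^t$ refer to the beginning of round $t$. Put $B=4KD$ and define the \emph{quotas}
\[
 f_v^t=\sum_{s=0}^t(z_v^s+2D)\quad(t\le2n-2),\qquad
 f_v^{2n-1}=\Ext(z_v^0,\dots,z_v^{2n-2})+2KD.
\]
Each user that begins the phase on $v$ draws an independent uniform $\zeta\in[0,1]$. It leaves in the first round $t$, if any, in which
\[
 \zeta\le\frac{d(v)}{n\,x_v^0}\cdot\min\{f_v^t,B\},
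\]
and does not move again in this phase. Until it leaves, it has seen every load that enters the quota.

\begin{lem}\label{lem:phase}
Let $K^{48}\le D\le m/K^2$. If $\|z^0\|_\infty\le D$, then $\|z^{2n}\|_\infty\le D^{3/4}$ with probability at least $1-D^{-4}$. From every starting state, the number $N$ of moves in the phase satisfies $\Ex{N^2}\le(8nKD)^2$.
\end{lem}

\begin{proof}
Because of the cap $B$, the number $N$ is at most a sum of independent Bernoulli variables with total mean at most $nB$. So $\Ex{N^2}\le nB+(nB)^2\le(2nB)^2$, which is the second claim.

For the first claim, note that $x_v^0\ge m/n-D\ge B$. Let every user draw its destination at the start of the phase. For adjacent $v,w$ and $f\in[0,B]$, let $Y_{vw}(f)$ count the users on $v$ that have destination $w$ and $\zeta\le d(v)f/(nx_v^0)$. This variable is binomial with mean $f/n$. By Lemma~\ref{lem:chernoff}, it deviates from its mean by more than $D^{2/3}$ with probability at most
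\[
 2\exp\left(-D^{4/3}/(3B)\right)\le2\exp(-D^{1/4}).
\]
Take a union bound over $v$, $w$ and $f\in\{0,1,\dots,\lfloor B\rfloor,B\}$, and use that $Y_{vw}$ is monotone. With probability at least $1-D^2\exp(-D^{1/4})\ge1-D^{-4}$,
\[
 |Y_{vw}(f)-f/n|\le2D^{2/3}\qquad\text{for all adjacent $v,w$ and all }f\in[0,B].
\]
Assume this event. The rest of the argument is deterministic.

Put $\beta=4nD^{2/3}$. As long as the quotas are non-decreasing in $t$ and lie in $[0,B]$, exactly $Y_{vw}(f_v^t)$ users have moved from $v$ to $w$ by the end of round $t$. Hence
\begin{equation}\label{eq:flow}
 z^{t+1}=z^0-(\bI-\bM)f^t+\epsilon^t,\qquad\|\epsilon^t\|_\infty\le\beta.
\end{equation}
We claim that $\|z^t-\bM^tz^0\|_\infty\le2t\beta$ for $t\le2n-1$. Note that $2t\beta\le KD^{2/3}\le D$. Suppose the claim holds up to some $t\le2n-2$. Then $\|z^s\|_\infty\le2D$ for $s\le t$, so the quotas up to round $t$ are non-decreasing and lie in $[0,8nD]$. Subtracting consecutive instances of \eqref{eq:flow} gives $z^{t+1}=\bM z^t+\epsilon^t-\epsilon^{t-1}$, where $\epsilon^{-1}=0$. As $\bM$ is stochastic, the claim follows for $t+1$.

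Let $U=\sum_{t\ge0}\bM^tz^0$ and $\widehat U_v=\Ext(z_v^0,\dots,z_v^{2n-2})$. Then $(\bI-\bM)U=z^0$ and $\|U\|_\infty\le n^3\|z^0\|_2\le KD$. Lemma~\ref{lem:extrapolate} with $\eta=KD^{2/3}$ gives
\[
 \|\widehat U-U\|_\infty\le3nK^3D^{2/3}\le D.
\]
So the last quota lies in $[(K-1)D,(3K+1)D]\subseteq[8nD,B]$, and \eqref{eq:flow} also holds for $t=2n-1$. We conclude that
\[
 \|z^{2n}\|_\infty=\bigl\|(\bI-\bM)(U-\widehat U)+\epsilon^{2n-1}\bigr\|_\infty
 \le6nK^3D^{2/3}+\beta\le K^4D^{2/3}\le D^{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Put $D_0=m/K^2$ and $D_{j+1}=D_j^{3/4}$. The protocol has three stages. The first two are skipped if $m<K^{50}$.
\begin{enumerate}
\item For $\lceil n^3\ln(2K^2)\rceil$ rounds, each user leaves its current resource $v$ with probability $d(v)/n$.
\item For $j=0,1,\dots$, as long as $D_j\ge K^{48}$, run one phase with parameter $D_j$.
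\item From then on, use the damped rule with uniform threshold $\overline T$.
\end{enumerate}
The schedule depends only on $n$ and $m$. Stage 1 takes $\Oh{n^4\ln n}$ rounds, and stage 2 takes $\Oh{n\ln\ln m}$ rounds. Let $\Phi^*$ be the potential for threshold $\overline T$ at the start of stage 3. We show that $\Ex{\Phi^*}\le K^{50}$. This is trivial for $m<K^{50}$, so assume $m\ge K^{50}$.

In stage 1 the users follow independent Markov chains with transition matrix $\bM$. Since $|(\bM^t)_{u,v}-1/n|\le(1-n^{-3})^t$, at its end $|\Ex{z_v}|\le D_0/2$ for all $v$. The variances of the loads sum to at most $m$. By Chebyshev's inequality, $\|z\|_\infty>D_0$ has probability at most $4m/D_0^2=4K^4/m$. This event contributes at most $4K^4$ to $\Ex{\Phi^*}$.

Let $\mathcal E_j$ be the event that phase $j$ starts with $\|z\|_\infty\le D_j$ and ends with $\|z\|_\infty>D_{j+1}$. By Lemma~\ref{lem:phase}, $\Pro{\mathcal E_j}\le D_j^{-4}$. Let $W_j$ be the number of moves in phase $j$ and all later phases. Since $D_{i+1}\le D_i/2$ throughout stage 2, the same lemma and Minkowski's inequality give $\Ex{W_j^2}^{1/2}\le16nKD_j$. A move raises the potential by at most one, so $\Phi^*\le nD_j+W_j$ on $\mathcal E_j$. By Cauchy--Schwarz, $\mathcal E_j$ contributes at most $17nK/D_j$ to $\Ex{\Phi^*}$. These contributions sum to less than $1$.

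If none of the events above occurs, then $\Phi^*\le nK^{48}$. Altogether $\Ex{\Phi^*}\le4K^4+1+nK^{48}\le K^{50}$. By Theorem~\ref{thm:user}(b) and Jensen's inequality, stage 3 reaches maximum load $\overline T$ in $\Oh{\hit(G)(\ln K+n\ln n)}=\Oh{n^4\ln n}$ expected rounds. After that, no user moves.
\end{proof}

We now show that the term $n\ln\ln m$ is optimal. In a \emph{local protocol}, each resource has a local state, which includes its users and their memories. In each round, the users that leave $v$ are determined by the state of $v$ and fresh private random bits. Each of them goes to an independent uniformly random neighbor. The next state of $v$ is a function of the states, bits and moves of this round at $v$ and its neighbors. All these functions may depend on $G$, $m$, $v$, the round and the starting state. Every protocol in this paper is local.

\begin{thm}\label{thm:cycle}
Let $G$ be the cycle on $n\ge8$ nodes, with uniform threshold $T=m/n$ and $\ln m\ge n^6$. If all users start on one resource, every local protocol has $\Ex{\tau}=\Omega(n\ln\ln m)$.
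\end{thm}

The reason is that the noise created by a large migration changes the flow required on the opposite side of the cycle, and this information needs $\Omega(n)$ rounds to get there.

\begin{lem}\label{lem:cone}
In the setting of Theorem~\ref{thm:cycle}, let $\ell=\lfloor n/4\rfloor$ and $\ln N\ge n^5$. From any local states with $\Phi\ge N$, the probability that $\Phi$ falls below $N^{1/4}$ within $\ell$ rounds is at most $6n^4N^{-1/(8n^2)}$.
\end{lem}

\begin{proof}
Number the rounds $1,\dots,\ell$. The \emph{cell} $(v,t)$ consists of the random bits and moves at $v$ in round $t$. For an edge $e$ and $s\le\ell$, the \emph{cone} of $(e,s)$ consists of the cells $(v,t)$ such that $v$ is within distance $s-t$ of an endpoint of $e$. The cells in the cone do not depend on any cell outside it.

Suppose $\Phi(x^s)<N^{1/4}$. Then at least $N/2$ moves were made in rounds $1,\dots,s$, so one of these cells is \emph{heavy}, meaning that it has at least $N/n^2$ moves. If $e$ is an edge farthest from that cell's resource, the cell lies outside the cone of $(e,s)$. There are at most $n^2$ pairs $(e,s)$. Fix one, and put $\eta=N^{-1/(8n^2)}$. It suffices to show that, with probability at most $6n^2\eta$, we have both $\Phi(x^s)<N^{1/4}$ and a heavy cell outside the cone in rounds $1,\dots,s$.

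For each cell, let $\xi$ be its number of clockwise moves minus its number of counterclockwise moves. Let $J_{e'}$ be the net clockwise flow over edge $e'$ in rounds $1,\dots,s$. Then $\sum_{e'}J_{e'}=\sum\xi$, where the second sum is over all cells of these rounds. If $I$ is the clockwise arc of resources from $e$ to $e'$, then
\[
 J_{e'}=J_e+\sum_{v\in I}(x_v^0-T)-\sum_{v\in I}(x_v^s-T).
\]
As $\sigma=0$, the last sum has absolute value at most $\Phi(x^s)$. Summing over $e'$, we find a number $c$, determined by $x^0$ and $e$, with
\begin{equation}\label{eq:winding}
 \Bigl|nJ_e+c-\sum\xi\Bigr|\le n\,\Phi(x^s).
\end{equation}

Reveal the cone first. This determines $J_e$. Then reveal the other cells in chronological order, and let $y$ be $nJ_e+c$ minus the sum of the values $\xi$ revealed so far. For each cell, first reveal its number $Z$ of moves. Its $\xi$ is then a sum of $Z$ fresh uniform signs. Put $\Lambda=\max\{|y|,\sqrt Z\}$, and call the cell \emph{lucky} if $\Lambda\ge1/\eta$ and $|y-\xi|\le\eta\Lambda$. By Lemma~\ref{lem:signs}, a lucky cell exists with probability at most $6n^2\eta$.

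Suppose that no cell is lucky and that some cell outside the cone is heavy. At that cell, $\Lambda\ge\sqrt N/n$. There are at most $n^2$ cells, and $\eta^{n^2}\sqrt N/n=N^{3/8}/n\ge1/\eta$. By induction, this cell and every later one has $\Lambda\ge1/\eta$ and leaves $|y|>\eta\Lambda$. In the end $|y|\ge N^{3/8}/n>nN^{1/4}$, and \eqref{eq:winding} gives $\Phi(x^s)>N^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Initially $\Phi\ge m/2$. Put $N_i=(m/2)^{4^{-i}}$, and let $k$ be the largest index with $\ln N_k\ge n^5$. Since $\ln m\ge n^6$, we have $k+1=\Omega(\ln\ln m)$. Apply Lemma~\ref{lem:cone} with $N_0,\dots,N_k$ to consecutive blocks of $\ell$ rounds. The total failure probability is at most $6n^4\sum_{i\ge0}\exp(-4^in^3/8)<1/2$. Thus $\tau>(k+1)\ell$ with probability at least $1/2$.
\end{proof}

\section{Conclusion}

The convergence time of the resource-controlled protocol is determined by the time that independent walks need to leave a trap. User-controlled migration can balance exactly without a polynomial slowdown. With a clock and a short memory, it can do so on every network in time doubly logarithmic in $m$.

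Several gaps remain. For small thresholds, the two bounds in Theorem~\ref{thm:tight} differ by a factor of up to $\Oh{\ln\ln m}$. We do not know whether the additive terms in Theorems~\ref{thm:user} and~\ref{thm:fast} can be reduced. It is also open whether doubly logarithmic convergence on all graphs is possible without memory, or when only dissatisfied users move.

\appendix
\section{Appendix}
\subsection{Technical Lemmas and Omitted Proofs}

\begin{lem}[Bernstein's inequality]\label{lem:chernoff}
If $X$ is binomially distributed and $\lambda>0$, then
\[
 \Pro{|X-\Ex{X}|\ge\lambda}\le2\exp\left(-\frac{\lambda^2}{2(\Ex{X}+\lambda/3)}\right).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
For $u\in A$ we have $q_A(u,t)=(\bP_A^t\one)_u$. So $q_A(t)$ is the $\ell_\infty$ operator norm of $\bP_A^t$ and is submultiplicative. The matrix $\bP_A$ is self-adjoint in $\ell_2(\pi)$, which gives $\sqrt{\pi_u}\,q_A(u,t)\le\|\bP_A^t\one\|_\pi\le\rho(A)^t$. As $\pi_u\ge n^{-2}$, part (a) follows.

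By Perron--Frobenius, $\bP_A$ has an eigenvector $f\ge0$ for $\rho(A)$. Scale it so that its largest entry is $f_u=1$. Then $q_A(u,t)\ge(\bP_A^tf)_u=\rho(A)^t$, which is (b).

Summing (b) over $t$ shows that the expected time to leave $A$ from $u$ is at least $1/(1-\rho(A))$. This time is at most $\hit(G)$, since $A\ne V$. Finally, extend $f$ by zero to $V$. By Cauchy--Schwarz, $\langle f,\one\rangle_\pi^2\le\pi(A)\|f\|_\pi^2$, and therefore
\[
 (1-\rho(A))\|f\|_\pi^2=\langle f,(\bI-\bP)f\rangle_\pi
 \ge(1-\lambda_2)\left(\|f\|_\pi^2-\langle f,\one\rangle_\pi^2\right)
 \ge(1-\lambda_2)\,\pi(V\setminus A)\,\|f\|_\pi^2.
\]
This proves (c).
\end{proof}

\begin{lem}\label{lem:signs}
Let $\xi$ be a sum of $Z\ge0$ independent uniform signs, let $y\in\mathbb R$, and let $0<\eta\le1/2$. If $\Lambda=\max\{|y|,\sqrt Z\}\ge1/\eta$, then $\Pro{|y-\xi|\le\eta\Lambda}\le6\eta$.
\end{lem}

\begin{proof}
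At most $2\eta\Lambda+1\le3\eta\Lambda$ integers $k$ satisfy $|y-k|\le\eta\Lambda$. We show that each has $\Pro{\xi=k}\le2/\Lambda$. If $\Lambda=\sqrt Z$, this follows from $\binom Z{\lfloor Z/2\rfloor}2^{-Z}\le1/\sqrt Z$. If $\Lambda=|y|$, then $|k|\ge\Lambda/2$. Each of the $|k|+1$ values $-|k|,-|k|+2,\dots,|k|$ is at least as likely as $k$, so $\Pro{\xi=k}\le1/(|k|+1)\le2/\Lambda$.
\end{proof}

\end{document}
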